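\documentclass[12pt,leqno]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\S{{\mathbb S}}
\def\Sym{{\mathfrak S}}
\def\I{{\mathcal I}}
\def\Sq{{\rm Sq}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\res{{\rm res}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{con}[thm]{Conjecture}

\title{\sc The degree two map of odd spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} F.\,R.~Cohen and I.~Johnson conjectured that, for odd $n$, the
$n$-fold looping of the degree two map of $\S^n$ is homotopic to the H-space
squaring map on $\Omega^n_0\S^n$. We disprove this for every odd $n$ such that
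$n+1$ is not a power of two. The first case is $n=5$. The two maps are told
apart by the space of unordered configurations of four points in $\R^n$. As a
consequence, for odd $n\le 125$ the conjecture holds exactly when
$n=1,3,7,15,31,63$.

\section*{Introduction}

The space $\Omega^k\S^n$ can be doubled in two ways. One may loop the degree two
map $[2]:\S^n\to\S^n$ and obtain $\Omega^k[2]$, or one may add each loop to itself
and obtain the squaring map $\Psi^k(2)$. For odd $n$ their difference is the second
Hopf invariant followed by the Whitehead square $w_n=[\iota_n,\iota_n]$. Hence the two maps
agree for $n=3,7$. More generally, F.\,R.~Cohen \cite{C2} showed that they agree on
$\Omega^2\S^n$ when $w_n$ is divisible by two, a condition which is the strong form of
the Kervaire invariant problem \cite{BJM}.

Divisibility of $w_n$ forces $n+1$ to be a power of two. The other odd spheres were
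studied by Cohen and Johnson \cite{CJ}. With a secondary operation of Brown and
Peterson, they proved that $\Omega^k[2]$ and $\Psi^k(2)$ are frequently not
homotopic. They left open the case $k=n$, and conjectured that the two maps are
homotopic on the base point component $\Omega^n_0\S^n$ for every odd $n$. We prove
the opposite (Theorem \ref{main}):

\medskip
\noindent{\em If $n$ is odd and $n+1$ is not a power of two, then $\Omega^n[2]$ and
$\Psi^n(2)$ are not homotopic on $\Omega^n_0\S^n$. Consequently $\Omega^k[2]$ and
$\Psi^k(2)$ are not homotopic for any $k$ with $1\le k\le n$.}
\medskip

The starting idea comes from the work of Golasi\'nski and Mukai \cite{GM} on the
Gottlieb groups of spheres. They study a Whitehead product $[\iota_n,\alpha]$ by moving it
into the orthogonal group, through the formula $[\iota_n,\alpha]=\pm J\Delta\alpha$. Here
$\Delta$ is the connecting map of the fibration $SO(n+1)\to\S^n$. We also trade the
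Whitehead square for an orthogonal transformation: the difference between the two
doubling maps is a commutator with $-1\in O(n)$. Since $-1$ is central, this commutator
vanishes on the image of $J$. But $O(n)$ also acts on configuration spaces, and on
configurations of four points the action of $-1$ can be detected by Steenrod squares.

Section 1 contains the reduction to the orthogonal group and recalls the positive
result of Cohen. In Section 2 we derive the main theorem from Theorem \ref{stable},
which says that $-1$ is not stably homotopic to the identity on the configuration space.

Sections 3 and 4 prove Theorem \ref{stable}. A stable homotopy would produce an
operator of degree $-1$ on an ideal of the Dickson algebra of rank two, and we show that
there is no such operator. The description of configuration spaces by Dyer--Lashof
operations and Dickson invariants is classical \cite{KA,C1,Ma}, and so is the use of Euler
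classes to find relations in their cohomology; see \cite{BCCLZ} for an account. The
new step is to twist these relations over a circle and compare them with the Steenrod
action.

Section 5 discusses the dimensions $n=2^j-1$. We do not decide them for $j\ge 7$. Nor
do we decide what happens after more than $n$ loops, or on homotopy groups.

\section{Preliminaries on the Whitehead square}

Throughout the paper $n\ge 3$ is odd. As in \cite{T}, the letter $E$ denotes suspension
and $\iota_n$ the identity class of $\S^n$. We write $[k]$ for $k\iota_n$ when it is used as a
map. The following facts are standard; see \cite[Section 1]{GM}, \cite{T} and \cite{W}.

\begin{lem}\label{basic}
{\em (1)} $2w_n=0$, $[\iota_n,w_n]=0$ and $Ew_n=0$.

{\em (2)} Every element of $\pi_{2n-1}(\S^n)$ is a suspension.

{\em (3)} $[E\alpha,E\alpha]=w_n\circ E(\alpha\wedge\alpha)$ for $\alpha\in\pi_p(\S^{n-1})$.
\end{lem}

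Let $Y$ be a based finite complex and $g\in[E^2Y,\S^n]$. By the Hilton--Milnor theorem
\cite[Chapter XI]{W}, for $\alpha,\beta\in\pi_n(\S^n)$ we have
\begin{equation}\label{HM}
(\alpha+\beta)\circ g=\alpha\circ g+\beta\circ g+[\alpha,\beta]\circ h(g)+\cdots .
\end{equation}
Here $h(g)\in[E^2Y,\S^{2n-1}]$ is the Hilton--Hopf invariant, and the omitted terms factor
through basic Whitehead products in $\alpha,\beta$ of weight at least three. Each such
product contains a triple product, so it vanishes by Lemma \ref{basic}.(1). The
function $h$ is additive, and it is natural for suspensions:
\begin{equation}\label{nat}
h(E\gamma\circ g)=E(\gamma\wedge\gamma)\circ h(g)
\end{equation}
for a map $\gamma$ between spheres. Taking $(\alpha,\beta)=(\iota_n,\iota_n)$ and
$(\iota_n,-\iota_n)$ in (\ref{HM}), and using $-w_n=w_n$, we get
\begin{equation}\label{two}
[2]\circ g=2g+w_n\circ h(g),\qquad 0=g+[-1]\circ g+w_n\circ h(g).
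\end{equation}

Regard $\S^n$ as $\R^n\cup\{\infty\}$, based at $\infty$. Let $\rho:\S^n\to\S^n$ be induced by
$-1\in O(n)$. It has degree $-1$. Define an involution of $\Omega^n\S^n$ by
$$c(f)=\rho\circ f\circ\rho .$$
We identify $[Y,\Omega^n\S^n]$ with $[\S^n\wedge Y,\S^n]$.

\begin{prop}\label{comm}
For every $g\in[Y,\Omega^n\S^n]$,
$$[2]\circ g-2g=w_n\circ h(g)=c(g)-g.$$
\end{prop}
{\bf Proof.} The first equality is in (\ref{two}). Precomposition with $\rho\wedge{\rm id}_Y$
changes the sign of a class, so $c(g)=-([-1]\circ g)$. By (\ref{two}), this equals
$g+w_n\circ h(g)$. \hfill$\square$

\medskip
The involution $c$ fixes the subspace $O(n)\subset\Omega^n\S^n$ pointwise. So
$[2]\circ g=2g$ whenever $g$ comes from a map into $O(n)$, and a counterexample must lie
outside the image of $J$.

The next result is due to F.\,R.~Cohen \cite{C2}. It is used only in Section 5, and we
include a proof for convenience.

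\begin{prop}\label{half}
If $w_n$ is divisible by two, then $\Omega^n[2]\simeq\Psi^n(2)$ on $\Omega^n_0\S^n$.
\end{prop}
{\bf Proof.} Let $g\in[E^2Y,\S^n]$ and write $w_n=E\gamma$. Since $E^2\gamma=0$, we have
$E(\gamma\wedge\gamma)=0$. Apply $h$ to the second equation of (\ref{two}). By (\ref{nat}),
the result is $2h(g)=0$.

Now let $w_n=2\theta$ with $\theta=E\theta'$. Using (\ref{two}) on $\S^{2n-1}$, we find
$$w_n\circ h(g)=\theta\circ[2]\circ h(g)=\theta\circ w_{2n-1}\circ h(h(g))
=[\theta,\theta]\circ h(h(g)).$$
By Lemma \ref{basic}.(3), $[\theta,\theta]=\theta\circ 2E(\theta'\wedge\theta')$. This is zero, because
$2E\theta=Ew_n=0$. Thus the two maps agree on every finite complex mapping to
$\Omega^n_0\S^n$. That space has finite homotopy groups and is of finite type, so the
maps are homotopic. \hfill$\square$

\section{Configurations of four points}

Let $C_j$ be the space of $j$-element subsets of $\R^n$. It is connected and has the
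homotopy type of a finite complex. Denote by $\Omega^n_j\S^n$ the space of based maps
$\S^n\to\S^n$ of degree $j$.

We recall Segal's map $\sigma:C_j\to\Omega^n_j\S^n$ \cite{Se}. For a configuration
$\{z_1,\ldots,z_j\}$ with $j\ge 2$, let $\varepsilon$ be one third of the least distance between
two of its points. Its image under $\sigma$ is the map
$$z\longmapsto\frac{z-z_i}{\varepsilon-|z-z_i|}\quad\mbox{if}\ |z-z_i|<\varepsilon,\qquad
z\longmapsto\infty\quad\mbox{otherwise}.$$
Put $C=C_4$, and let $\tau:C\to C$ be induced by $-1\in O(n)$. The formula shows that
\begin{equation}\label{equiv}
\sigma\circ\tau=c\circ\sigma .
\end{equation}

\begin{lem}\label{split}
The map $\Sigma^\infty\sigma_+:\Sigma^\infty C_+\to\Sigma^\infty(\Omega^n_4\S^n)_+$ has a left
homotopy inverse.
\end{lem}
{\bf Proof.} Adding a distant point defines maps $C_j\to C_{j+1}$. Each of them has a
stable left inverse, by the stable splitting of configuration spaces \cite{Sn,CMT}.
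Hence $\Sigma^\infty C_+$ is a retract of $\Sigma^\infty_+$ of the telescope of
$C_4\to C_5\to\cdots$. By \cite{Se} and the group completion theorem, $\sigma$ extends to an
integral homology equivalence from this telescope to $\Omega^n_4\S^n$. Such a map is a
stable equivalence. \hfill$\square$

\medskip
The following theorem is proved in Sections 3 and 4.

\begin{thm}\label{stable}
Let $n$ be odd, and assume that $n+1$ is not a power of two. Then $\Sigma^\infty\tau_+$ is
not homotopic to the identity of $\Sigma^\infty C_+$.
\end{thm}

Let $f:C\to\Omega^n_0\S^n$ be the loop sum of $\sigma$ with a fixed map of degree $-4$. We
regard $f$ as an element of $[E^nC,\S^n]$.

\begin{thm}\label{main}
Let $n$ be odd, and assume that $n+1$ is not a power of two. Then
$$[2]\circ f-2f=w_n\circ h(f)\ne 0 .$$
In particular, $\Omega^n[2]$ and $\Psi^n(2)$ are not homotopic on $\Omega^n_0\S^n$, and
$\Omega^k[2]$ and $\Psi^k(2)$ are not homotopic on $\Omega^k\S^n$ for $1\le k<n$.
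\end{thm}
{\bf Proof.} Assume that $[2]\circ f=2f$. In the group
$$[C_+,\Omega^n\S^n]\cong\pi_n(\S^n)\oplus[E^nC,\S^n]$$
we have $\sigma=(4\iota_n,f)$, and hence $[2]\circ\sigma=2\sigma$. Proposition \ref{comm} and
(\ref{equiv}) give $\sigma\circ\tau\simeq\sigma$. By Lemma \ref{split}, $\Sigma^\infty\tau_+$ is
homotopic to the identity. This contradicts Theorem \ref{stable}.

Finally, a homotopy on $\Omega^k\S^n$ with $k<n$ could be looped $n-k$ times to give one
on $\Omega^n_0\S^n$. \hfill$\square$

\section{Proof of Theorem \ref{stable}, part I}

From now on, homology and cohomology have coefficients in $\F_2$. In this section $n\ge 3$ is
any odd integer.

Let $\Gamma\subset\Sym_4$ be the stabilizer of the partition $\{\{1,2\},\{3,4\}\}$. It is
dihedral of order eight. It contains $W=\langle(12),(34)\rangle$ and the normal four-group $V$
of $\Sym_4$. Let $\xi$ be the real representation of $\Gamma$ spanned by the vectors
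$(1,-1,0,0)$ and $(0,0,1,-1)$ of the permutation representation. Let $\alpha\in H^1(\Gamma)$ be the
character with kernel $W$. Write $\bar w_1,\bar w_2$ for the Stiefel--Whitney classes of $\xi$.

We have $H^*(V)=\F_2[x,y]$, where $x,y$ are the two characters which are nontrivial on
$(12)(34)$. The restriction of $\xi$ to $V$ is their sum. Set
$$a=x+y,\qquad e=xy,\qquad u=e+a^2,\qquad v=ae .$$
Then $\alpha$ and $\bar w_1$ restrict to $a$, and $\bar w_2$ restricts to $e$. So $H^*(\Gamma)$
restricts onto the ring $P=\F_2[a,e]$ of symmetric polynomials. The invariants of
$GL_2(\F_2)$ form the Dickson algebra $D=\F_2[u,v]$. The total Steenrod square acts by
\begin{equation}\label{Sq}
\Sq\,e=e(1+a+e),\qquad \Sq\,u=u+v+u^2,\qquad \Sq\,v=v(1+u+v).
\end{equation}

Let $\omega$ permute $x,y,x+y$ cyclically, and define
$$\Tr:P\to D,\qquad \Tr(b)=b+\omega b+\omega^2b .$$
This map is $D$-linear, restricts to the identity on $D$, and commutes with the Steenrod
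squares. Write $\tr:H^*(\Gamma)\to H^*(\Sym_4)$ for the transfer and
$\res:H^*(\Sym_4)\to D$ for the restriction to $V$. Since $V$ is normal and lies in $\Gamma$,
the double coset formula reads
\begin{equation}\label{dc}
\res(\tr\,b)=\Tr(b|_V).
\end{equation}
In particular, $\res$ is onto.

For $0\le i\le j$ put $\langle i,j\rangle=\Tr(a^ie^j)=v^i\,\Tr(e^{j-i})$. This class has degree
$i+2j$. Setting $x=0$ shows that $\Tr(e^k)\equiv u^k\ (\bmod\ v)$. Therefore
\begin{equation}\label{lead}
\langle i,j\rangle\equiv v^iu^{j-i}\quad(\bmod\ v^{i+1}).
\end{equation}
It follows that the classes $\langle i,j\rangle$ form a basis of $D$, and that those with
$i\ge i_0$ form a basis of $v^{i_0}D$. Finally, set
$$\I=\Tr(e^nP)\subset D .$$
By (\ref{Sq}), $\I$ is closed under the Steenrod squares.

\medskip
Let $F$ be the space of ordered quadruples $(z_1,\ldots,z_4)$ of distinct points of $\R^n$.
Let $\Z_2$ act on $F\times\S^1$ by $-1$ on both factors, and put
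$$M=(F\times\S^1)/(\Sym_4\times\Z_2).$$
This is the mapping torus of $\tau$, with fibre $C$ over the circle $\S^1/\Z_2$. Denote by
$t\in H^1(M)$ the class pulled back from the generator of the circle, so that $t^2=0$. The
$\Sym_4$-covering of $M$ gives a homomorphism $H^*(\Sym_4)\to H^*(M)$. We write it
$m\mapsto m|_M$, and we write $m|_C$ for the further restriction to the fibre.

\begin{lem}\label{euler}
For every $b\in H^*(\Gamma)$,
$$\tr(b\,\bar w_2^{\,n})|_M=t\cdot\tr(b\,\bar w_1\bar w_2^{\,n-1})|_M .$$
In particular, $\tr(b\,\bar w_2^{\,n})|_C=0$.
\end{lem}
{\bf Proof.} Consider the threefold covering $M'=(F\times\S^1)/(\Gamma\times\Z_2)$ of $M$. It
carries the plane bundle $\xi$ and a line bundle $L$ with first Stiefel--Whitney class $t$. The
function $(z_1-z_2,\,z_3-z_4)$ is a nowhere vanishing section of the sum of $n$ copies of
$\xi\otimes L$. Hence the top Stiefel--Whitney class of this sum is zero. Since $n$ is odd and
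$t^2=0$, this says that
$$0=(\bar w_2+t\bar w_1)^n=\bar w_2^{\,n}+t\,\bar w_1\bar w_2^{\,n-1}\quad\mbox{in}\ H^*(M').$$
Multiply by $b$ and apply the transfer of $M'\to M$, which is $H^*(M)$-linear.
\hfill$\square$

\medskip
We need two known facts about the Dyer--Lashof operations $Q_i$, in lower indexing, applied
to the class $[1]$ of a one-point configuration.

\begin{itemize}
\item[(A)] The map $H_*(C)\to H_*(\Sym_4)$ is injective, and its image contains
$Q_iQ_j[1]$ for $0\le i\le j\le n-1$ \cite{KA,C1}.
\item[(B)] The classes $Q_iQ_j[1]$ with $0\le i\le j$ form a basis of the image of
$H_*(V)\to H_*(\Sym_4)$ \cite{Ma}.
\end{itemize}

\begin{lem}\label{quot}
{\em (1)} The classes $\langle i,j\rangle$ with $0\le i\le j<n$ form a basis of $D/\I$.

{\em (2)} There is a homomorphism $\pi:H^*(C)\to D/\I$ which commutes with the Steenrod
squares and satisfies $\pi(m|_C)=\res(m)$ for all $m\in H^*(\Sym_4)$.
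\end{lem}
{\bf Proof.} Let $K$ be the kernel of $H^*(\Sym_4)\to H^*(C)$. By Lemma \ref{euler} and
(\ref{dc}), $\I\subset\res(K)$. As $\I$ contains $\langle i,j\rangle$ for $j\ge n$, the quotient $D/\I$
is spanned by the $n(n+1)/2$ classes listed in (1).

On the other hand, by (B) the $n(n+1)/2$ classes $Q_iQ_j[1]$ with $0\le i\le j<n$ define
linearly independent functionals on $D$. By (A) they vanish on $\res(K)$. Comparing
dimensions, we obtain (1) and the equality $\res(K)=\I$. By (A) again,
$H^*(C)=H^*(\Sym_4)/K$. So $\res$ induces the required map $\pi$. \hfill$\square$

\begin{lem}\label{ideal}
Let $K'$ be the kernel of $H^*(\Sym_4)\to H^*(W)$. Then $\res$ maps $K'$ isomorphically
onto $vD$. Moreover, $\tr(\alpha b)\in K'$ for every $b\in H^*(\Gamma)$.
\end{lem}
{\bf Proof.} The group $W$ acts on $\Sym_4/\Gamma$ with one fixed point and one orbit of size
two. Thus the restriction of $\tr(\alpha b)$ to $W$ has two terms. The first is $(\alpha b)|_W=0$.
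The second is a transfer from a proper subgroup of an elementary abelian group, and so it is
zero too. This proves the last assertion.

The cohomology of a symmetric group is detected by its elementary abelian $2$-subgroups
\cite{Q}. In $\Sym_4$ the maximal ones are conjugate to $V$ or $W$. Hence $\res$ is injective on
$K'$. An element of $\res(K')$ is an invariant which vanishes on $V\cap W$, so it is
divisible by $v$. Conversely, for $d\in D$ we have $vd=\Tr(aed)$, and this lies in $\res(K')$
by the last assertion and (\ref{dc}). \hfill$\square$

\medskip
We can now state what a stable homotopy would imply.

\begin{prop}\label{oper}
Assume that $\Sigma^\infty\tau_+$ is homotopic to the identity. Then there is a linear map
$\psi:vD\to D/\I$ of degree $-1$ such that:

{\em (1)} $\psi$ commutes with the Steenrod squares;

{\em (2)} $\psi(d^2)=0$ for every homogeneous $d\in vD$;

{\em (3)} $\psi(\Tr(be^n))=\Tr(abe^{n-1})$ for every $b\in aP$.
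\end{prop}
{\bf Proof.} The mapping torus gives a cofibre sequence
$$\Sigma^\infty C_+\stackrel{1-\tau}{\longrightarrow}\Sigma^\infty C_+\longrightarrow
\Sigma^\infty M_+\stackrel{\delta}{\longrightarrow}\Sigma\Sigma^\infty C_+ .$$
The map $\delta^*:H^{*-1}(C)\to H^*(M)$ is the Wang homomorphism, so that
$\delta^*(m|_C)=t\cdot m|_M$ for $m\in H^*(\Sym_4)$. By assumption, $\delta$ has a section $\chi$.
The map $\chi^*:H^*(M)\to H^{*-1}(C)$ commutes with the Steenrod squares and satisfies
\begin{equation}\label{wang}
\chi^*(t\cdot m|_M)=m|_C .
\end{equation}
For $d\in vD$, let $m\in K'$ be the unique element with $\res(m)=d$, and put
$$\psi(d)=\pi\chi^*(m|_M).$$
Then (1) is clear. If $d$ has degree $k$, then $\psi(d^2)=\Sq^k\psi(d)$. This vanishes because
$\psi(d)$ has degree $k-1$, which proves (2).

For (3), choose $b'\in\alpha H^*(\Gamma)$ restricting to $b$. By Lemma \ref{ideal} and
(\ref{dc}), the element of $K'$ which corresponds to $\Tr(be^n)$ is $\tr(b'\bar w_2^{\,n})$.
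Lemma \ref{euler} and (\ref{wang}) now give
$$\psi(\Tr(be^n))=\pi\bigl(\tr(b'\bar w_1\bar w_2^{\,n-1})|_C\bigr)=\Tr(abe^{n-1}).$$
\hfill$\square$

\section{Proof of Theorem \ref{stable}, part II}

Assume now that $n+1$ is not a power of two. Then there is a power of two $T\ge 4$ with
$$T<n<2T-1 .$$
We suppose that a map $\psi$ as in Proposition \ref{oper} exists, and we look for a
contradiction.

For $k\ge 1$ consider the power sums
$$q_k=x^k+y^k+(x+y)^k .$$
They are invariants which vanish for $x=0$, so they lie in $vD$. They satisfy $q_1=0$ and
$\Sq^jq_k=\binom{k}{j}q_{k+j}$. Define
$$\gamma_k=\psi(uq_k^2)\in D/\I .$$
This class has degree $2k+1$. By (\ref{Sq}) and the Cartan formula, for $j\ge 1$ we have
$$\Sq^{2j}(uq_k^2)=u(\Sq^jq_k)^2+(u\,\Sq^{j-1}q_k)^2 .$$
The last term is killed by $\psi$, by Proposition \ref{oper}.(2). Therefore
\begin{equation}\label{rec}
\Sq^{2j}\gamma_k=\binom{k}{j}\gamma_{k+j}.
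\end{equation}

\begin{lem}\label{inj}
Let $s$ be a power of two with $2\le s\le T/2$, and let $\gamma\in D/\I$ have degree $4s-1$.
If $\Sq^{2r}\gamma=0$ for every power of two $r$ with $1\le r\le s/2$, then $\gamma=0$.
\end{lem}
{\bf Proof.} Suppose that $\gamma\ne 0$, and expand it in the basis of Lemma \ref{quot}.(1). Let
$\langle i,j\rangle$ be the term with the least $i$. From $i+2j=4s-1$ and $0\le i\le j$ we get
$$s<\frac{4s-1}{3}\le j<2s .$$
Let $r$ be the largest power of two dividing $j$. Then $r\le s/2$, the number $\binom{j}{r}$ is
odd, and $j+r\le 2s\le T<n$.

The ideal $v^{i+1}D$ is closed under the Steenrod squares, and it contains the other terms of
$\gamma$. By (\ref{Sq}) and (\ref{lead}),
$$\Sq\,\langle i,j\rangle\equiv v^iu^{j-i}(1+u)^j\quad(\bmod\ v^{i+1}).$$
Hence the basis element $\langle i,j+r\rangle$ of $D/\I$ occurs in $\Sq^{2r}\gamma$ with coefficient
$\binom{j}{r}=1$. This contradicts the hypothesis. \hfill$\square$

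\begin{prop}\label{zero}
$\gamma_k=0$ for $1\le k\le 2T-2$.
\end{prop}
{\bf Proof.} We use induction on $k$, starting from $q_1=0$.

Suppose first that $k+1$ is not a power of two. Let $j$ be the largest power of two dividing
$k+1$. Then $k-j$ is positive and congruent to $-1$ modulo $2j$, so $\binom{k-j}{j}$ is odd. By
(\ref{rec}), $\gamma_k=\Sq^{2j}\gamma_{k-j}=0$.

Suppose next that $k=2s-1$, where $s\ge 2$ is a power of two. Then $s\le T/2$. Let $r\le s/2$
be a power of two. Both $\binom{2s-1}{r}$ and $\binom{s+r-1}{s}$ are odd, and $s+r-1<k$. So
(\ref{rec}) yields
$$\Sq^{2r}\gamma_k=\gamma_{2s+r-1}=\Sq^{2s}\gamma_{s+r-1}=0 .$$
By Lemma \ref{inj}, $\gamma_k=0$. \hfill$\square$

\medskip
So far we have not used Proposition \ref{oper}.(3). It leads to the opposite conclusion.

\begin{prop}\label{nonzero}
$\gamma_k\ne 0$ for some $k\le 2T-2$.
\end{prop}
{\bf Proof.} Write $n=2l+1$, so that $T/2\le l\le T-2$. If $p$ is a power of two and $j\ge 1$,
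then
\begin{equation}\label{pow}
\Tr(x^py^j+x^jy^p)=q_{p+j}.
\end{equation}
Indeed, the left side is the sum of $\lambda^j\mu^p$ over all ordered pairs of distinct nonzero
linear forms $\lambda,\mu$. For a fixed $\lambda$, the two choices of $\mu$ add up to $\lambda$, and so
their $p$-th powers add up to $\lambda^p$.

Put
$$d=\left\{\begin{array}{ll}
1,&\mbox{if}\ l=T/2;\\
T-l,&\mbox{if}\ l>T/2,
\end{array}\right.\qquad k=2l+d,\qquad b=e^l(x^d+y^d).$$
In both cases $1\le d<l$ and $k\le 2T-2$. One of the numbers $l$ and $l+d$ is a power of two, so
$\Tr(b)=q_k$ by (\ref{pow}). Moreover, $x^d+y^d$ is divisible by $a$ in $P$ and is congruent to
$a^d$ modulo $e$.

Since $u=e+a^2$, we have
$$uq_k^2=\Tr(ub^2)=\Tr(eb^2)+\Tr(ab)^2 .$$
Here $\Tr(ab)\in vD$, by Lemma \ref{ideal}, and $eb^2=(x^d+y^d)^2e^n$. Thus
Proposition \ref{oper}.(2) and (3) give
$$\gamma_k=\Tr\bigl(a(x^d+y^d)^2e^{n-1}\bigr)=\Tr(a^{2d+1}e^{n-1})\quad\mbox{in}\ D/\I .$$
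As $2d+1\le n-1$, the last class is the basis element $\langle 2d+1,n-1\rangle$ of
Lemma \ref{quot}.(1). In particular, it is not zero. \hfill$\square$

\medskip
Propositions \ref{zero} and \ref{nonzero} are incompatible. So $\psi$ does not exist, and
Theorem \ref{stable} follows from Proposition \ref{oper}. \hfill$\square$

\begin{exam}{\em
Let $n=5$. Then $q_3=v$, and $\gamma_3=\psi(uv^2)$ is a multiple of $u^2v$. We have
$\Sq^2(uv^2)=(uv)^2$, whereas $\Sq^2(u^2v)=\langle 1,4\rangle$ is not zero in $D/\I$. Hence
$\psi(uv^2)=0$. On the other hand,
$$\Sq^4(uv^2)=u^3v^2=\Tr(a^2e^5)+v^4,$$
and $\psi$ must send this class to $\Tr(a^3e^4)=uv^3$, which is not zero in $D/\I$.}
\end{exam}

\section{The dimensions $n=2^j-1$}

If $n=2T-1$, the proof of Proposition \ref{nonzero} produces $k=2T-1$, the first value
which Proposition \ref{zero} does not cover. This restriction cannot be removed. Indeed, $w_3=0$
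and $w_7=0$, and $w_n$ is divisible by two for $n=15,31,63$, since there are elements of order two and
Kervaire invariant one in the stems $14$, $30$ and $62$ \cite{T,BJM,X}. The space
$\Omega_0\S^1$ is contractible. Combining these facts with Proposition \ref{half} and
Theorem \ref{main}, we obtain

\begin{cor}
Let $n$ be odd with $1\le n\le 125$. Then $\Omega^n[2]\simeq\Psi^n(2)$ on $\Omega^n_0\S^n$ if and
only if $n=1,3,7,15,31$ or $63$.
\end{cor}

The only odd spheres left undecided are those of dimension $2^j-1$ with $j\ge 7$. For $j\ge 8$ the
Whitehead square is not divisible by two \cite{BJM,HHR}, and we suggest

\begin{con}
For odd $n$, the maps $\Omega^n[2]$ and $\Psi^n(2)$ are homotopic on $\Omega^n_0\S^n$ if and only if
$w_n$ is divisible by two.
\end{con}

The table below records the proof for the odd $n\le 29$ to which Theorem \ref{main} applies. It
lists the index $k$ of Proposition \ref{nonzero} and the basis element $\langle i,n-1\rangle$ which
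$\gamma_k$ would have to equal.

\begin{center}
\begin{tabular}{||c||c|c|c|c|c|c|c|c|c|c|c||}\hline\hline
$n$&5&9&11&13&17&19&21&23&25&27&29\\ \hline\hline
$T$&4&8&8&8&16&16&16&16&16&16&16\\ \hline
$k$&5&9&13&14&17&25&26&27&28&29&30\\ \hline
$i$&3&3&7&5&3&15&13&11&9&7&5\\ \hline\hline
\end{tabular}
\end{center}

\end{document}
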